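\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Pointwise and Sobolev convergence]{\bf Random polynomials and extremal functions: pointwise and Sobolev convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n:\CC^m\to\CC^k$, $k\le m$, be a random polynomial mapping of degree at most $n$ with i.i.d. nondegenerate coefficients in an orthonormal basis attached to a weighted compact set $(K,Q)$. We prove that almost surely $F_n$ satisfies a \L ojasiewicz inequality whose constant is given by the extremal function $V_{K,Q}$ and whose exponent has the optimal order $(\log n)^{1/(m-k+1)}$. Under a necessary and sufficient moment condition, we show that almost surely $\frac1n\log\|F_n\|$ has upper limit $V_{K,Q}$ at every point and converges to it off a set of Hausdorff dimension at most $2(m-k)$. This bound is attained. For $k\ge2$ the convergence also holds in $W^{1,2}_{loc}$, which answers a question of Bloom and Levenberg.
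\end{abstract}

\maketitle

\section{\bf Introduction.}
Let $V=V_{K,Q}$ be the extremal function of a nonpluripolar compact set $K\subset\CC^m$ with a continuous weight $Q$. Consider $k\le m$ polynomials of degree at most $n$ whose coefficients, in an orthonormal basis coming from a Bernstein-Markov measure, are independent copies of a complex random variable $\xi$. They form a mapping $F_n$ with zero set $Z_n$, and we put $u_n=\frac1n\log\|F_n\|$. Bloom and Levenberg (\cite{BL}, Theorems 4.1, 4.2 and 5.1) proved that almost surely (a.s.)
$$\bigl(\limsup_{n\to\infty}u_n\bigr)^*=V^*\qquad\hbox{and}\qquad u_n\to V^*\ \hbox{ in } L^1_{loc}(\CC^m),$$
provided $\xi$ has a bounded density and $\Pr(|\xi|\ge R)=O(R^{-2})$. The star denotes upper semicontinuous regularization. They asked (\cite{BL}, section 8, problem 2) whether for $k=m=2$ the convergence holds a.s. in $W^{1,2}_{loc}$.

We strengthen both of their conclusions, assuming only that $\xi$ is nondegenerate (not a.s. constant) and that
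\begin{equation}\label{mom}
{\mathbb E}\bigl[(\log^+|\xi|)^{m+1}\bigr]<\infty .
\end{equation}
The regularization can be dropped: a.s. $\limsup u_n(z)=V(z)$ at {\it every} $z$. Moreover the limit exists off a set of Hausdorff dimension at most $2(m-k)$, which is the dimension of $Z_n$ itself (Theorem \ref{point}). For all $2\le k\le m$ we obtain a.s. convergence in $W^{1,2}_{loc}$ (Theorem \ref{sob}). Behind the pointwise limit is an inequality which needs no moment assumption (Theorem \ref{open}). For continuous $V$ it says that a.s., for large $n$ and uniformly on compact sets,
$$\|F_n(z)\|\ge e^{n(V(z)-\epsilon)}\min\{1,\dist(z,Z_n)\}^{\ell_n},\qquad \ell_n=O\bigl((\log n)^{\frac1{m-k+1}}\bigr).$$
Under the hypotheses of \cite{BL} one can take $\ell_n$ bounded. Condition (\ref{mom}) is necessary for convergence. The order of $\ell_n$, the dimension $2(m-k)$ and the Sobolev exponent $2$ cannot be improved in general, and convergence off a pluripolar set can fail (section \ref{sec:sharp}).

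Work following \cite{BL} has concentrated on $L^1_{loc}$ convergence and zero currents. Bayraktar \cite{Ba} allowed bounded densities with logarithmic tails and treated common zeros. Bloom and Dauvergne \cite{BD} and Dauvergne \cite{Da} handled arbitrary nondegenerate laws without a weight; \cite{Da} gives necessary and sufficient conditions in one variable. In the weighted case, Bayraktar, Bloom and Levenberg \cite{BBL} obtained convergence in probability for laws without atoms, and a.s. convergence under further hypotheses on the law. Bloom, Dauvergne and Levenberg \cite{BDL} allowed atoms, for convergence in probability with $K$ locally regular.

As for pointwise limits, convergence Lebesgue almost everywhere follows from Fubini's theorem when the small ball probabilities at a fixed point are summable in $n$. This is so in \cite{BL}, and for the toric ensembles of Bayraktar and Bojnik \cite{BB} when $m\ge3$. It need not be so for discrete laws, and we rely instead on an estimate valid at all points at once. For comparison, the \L ojasiewicz exponent of a deterministic mapping of degree $n$ can be as large as $n^k$; see Ji, Koll\'ar and Shiffman \cite{JKS} for the deterministic theory.

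Sections \ref{sec:prob} and \ref{sec:pluri} contain the probabilistic and the deterministic tools. In section \ref{sec:fib} we bound one random polynomial from below on all fibers of a given mapping. Sections \ref{sec:point} and \ref{sec:sob} derive the main theorems, section \ref{sec:sharp} shows that they are sharp, and section \ref{sec:op} lists some remaining questions.

\section{\bf Probabilistic preliminaries.}\label{sec:prob}
Throughout, $\xi$ is nondegenerate. Replacing $\xi$ by $i\xi$ if necessary, we assume that $\Re\xi$ is not a.s. constant. For $S\ge1$ and $0<t\le1$, say that $\xi$ has {\it type $(S,t,\rho)$} if there are $-\infty=b_0<b_1<\dots<b_S<b_{S+1}=+\infty$ with
$$\Pr(b_j-t\le\Re\xi\le b_{j+1}+t)\le\rho,\qquad j=0,\dots,S.$$
Placing $b_1$ strictly between two points of the support of $\Re\xi$ shows that $\xi$ always has type $(1,t,\rho)$ for some $t>0$ and $\rho<1$. If
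\begin{equation}\label{holder}
\sup_{b\in\RR}\Pr(|\Re\xi-b|\le t)=O(t^\beta)\quad\hbox{for some }\beta>0,
\end{equation}
then, taking quantiles, $\xi$ has type $(n-1,n^{-2/\beta},2/n)$ for all large $n$. The laws of \cite{BL} satisfy (\ref{mom}). They also satisfy (\ref{holder}), since the probability there is $O(tR+R^{-2})$ and we may take $R=t^{-1/3}$.

The next lemma is a small ball estimate that is uniform over an algebraic family of linear maps. For a single map, the device of conditioning on all but $L$ coordinates goes back to Odlyzko \cite{Od}; see \cite{FKS} for other Littlewood-Offord problems of a geometric kind. We use the following theorem of Warren \cite{Wa}, in the form given in \cite{PR}: $s$ real polynomials of degree at most $D\ge1$ on $\RR^d$ take at most $C_d(sD)^d$ sign vectors in $\{-,0,+\}^s$. Norms of vectors are Euclidean.

\begin{lemma}\label{ball}
Let $a\in\CC^N$ have i.i.d. entries of type $(S,t,\rho)$. Let $T(\zeta)$ be an $L\times N$ matrix and $y(\zeta)\in\CC^L$ a vector such that, for some polynomial $g$, the entries of $gT$ and $gy$ are polynomials in $\zeta\in\CC^d$ of degree at most $D\ge1$. Let $\Omega\subset\{g\ne0\}$, and suppose $T(\zeta)$ has a right inverse of norm at most $\Lambda$ for each $\zeta\in\Omega$. Then, with probability at least $1-C_d(LD)^{5d}S^{2d}\rho^L$,
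\begin{equation}\label{balleq}
\|T(\zeta)a-y(\zeta)\|\ge\frac{t}{(LD+1)^dN\Lambda}\qquad\hbox{for all }\zeta\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\Omega\neq\emptyset$, so $L\le N$. For a set $I$ of $L$ columns let $T_I$ be the corresponding submatrix and $\Delta_I=\det(gT_I)$. The polynomials $\Delta_I$ span a space of dimension $s\le(LD+1)^d$. Among them choose $\Delta_{I_1},\dots,\Delta_{I_s}$ whose determinant with respect to a fixed basis of this space has maximal modulus. By Cramer's rule every $\Delta_I$ is a combination of these with coefficients of modulus at most $1$.

Suppose (\ref{balleq}) fails at $\zeta$. By the above, some $I\in\{I_1,\dots,I_s\}$ satisfies $|\Delta_I(\zeta)|\ge s^{-1}\max_{I'}|\Delta_{I'}(\zeta)|>0$. By Cramer's rule again, the entries of $T_I^{-1}T$ at $\zeta$ have modulus at most $s$. Multiplying by the right inverse of $T$ gives $\|T_I^{-1}\|\le sN\Lambda$. Therefore
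\begin{equation}\label{near}
\|a_I-\Phi(\zeta)\|\le t,\qquad\hbox{where }\ \Phi=T_I^{-1}(y-T_{I^c}a_{I^c}).
\end{equation}

Now fix $I$ and condition on $a_{I^c}$. The components of $\Phi$ are $\Psi_i/\Delta_I$, $i\in I$, with $\Psi_i$ polynomials of degree at most $LD$. The sign of $\Re\Phi_i-b_j$ is that of the real polynomial $\Re(\Psi_i\overline{\Delta_I})-b_j|\Delta_I|^2$. These $LS$ polynomials on $\RR^{2d}$ take at most $C_d(L^2DS)^{2d}$ sign vectors. For a given sign vector, (\ref{near}) confines each of the $L$ independent variables $\Re a_i$, $i\in I$, to a prescribed interval $[b_j-t,b_{j+1}+t]$. This has probability at most $\rho^L$. Summing over the sign vectors and the $s$ choices of $I$ finishes the proof.
\end{proof}

\begin{lemma}\label{size}
Let $a^{(n)}\in\CC^{N_n}$, with $N_n\asymp n^m$, be vectors all of whose entries are independent copies of $\xi$. Then a.s. $\limsup\frac1n\log^+\|a^{(n)}\|$ equals $0$ if (\ref{mom}) holds and $+\infty$ otherwise.
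\end{lemma}

\begin{proof}
For each $c>0$ the series $\sum_nN_n\Pr(\log|\xi|>cn)$ converges exactly when (\ref{mom}) holds. Apply the two Borel-Cantelli lemmas to the individual entries.
\end{proof}

\section{\bf Pluripotential preliminaries.}\label{sec:pluri}
Let $\mathcal P_n$ denote the polynomials on $\CC^m$ of degree at most $n$, and $m_n=\dim\mathcal P_n$. We write $B(z,r)$ for open balls and $B_R=B(0,R)$. Fix a nonpluripolar compact set $K$, a continuous $Q:K\to\RR$, and a probability measure $\tau$ on $K$ with the weighted Bernstein-Markov property: setting $\|f\|_n=\|fe^{-nQ}\|_{L^2(\tau)}$,
\begin{equation}\label{bm}
\|fe^{-nQ}\|_K\le M_n\|f\|_n\quad(f\in\mathcal P_n),\qquad M_n^{1/n}\to1 .
\end{equation}
The weighted extremal function is
$$V(z)=\sup\Bigl\{\tfrac1j\log|f(z)|:\ j\ge1,\ f\in\mathcal P_j,\ \|fe^{-jQ}\|_K\le1\Bigr\}.$$
It is lower semicontinuous and locally bounded. It is also the upper envelope of the plurisubharmonic (psh) functions $u\le\log^+|z|+O(1)$ with $u\le Q$ on $K$. Its regularization $V^*$ is psh, and $V=V^*$ off a pluripolar set (see \cite{BL}, section 3). We do not assume that $V$ is continuous.

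We will use two standard facts (\cite{Ho}, Theorems 3.2.12 and 4.1.8). A sequence of psh functions on $\CC^m$ which is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$. For psh functions, convergence in $L^1_{loc}$ implies convergence in $L^s_{loc}$ for $s<\infty$ and in $W^{1,s}_{loc}$ for $s<2$.

Let $U=B(z_0,\delta)$ have rational center and rational radius $\delta\le1$, and let $\gamma$ be rational. Call $(U,\gamma)$ {\it admissible} if for all large $n$ there is a polynomial $q_n$ with
\begin{equation}\label{peak}
\deg q_n\le n-\sqrt n,\qquad\|q_n\|_n\le1,\qquad|q_n|\ge e^{n\gamma}\ \hbox{ on }B(z_0,2\delta).
\end{equation}
There are countably many admissible pairs, and we fix such $q_n$ for each.

\begin{lemma}\label{cover}
Let $v$ be continuous on a compact set $B$, with $v<V$. Then there are finitely many admissible pairs $(U,\gamma)$ such that the balls $U$ cover $B$ and $v<\gamma$ on $B\cap\overline U$.
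\end{lemma}

\begin{proof}
For $z\in B$ take rationals $v(z)<\gamma<\gamma'<V(z)$ and $f\in\mathcal P_j$ with $\|fe^{-jQ}\|_K\le1$ and $|f|>e^{j\gamma'}$ near $z$. With $s=\lfloor(n-\sqrt n)/j\rfloor$, the polynomials $q_n=e^{-(n-sj)\|Q\|_K}f^s$ show that $(U,\gamma)$ is admissible for every small rational ball $U\ni z$. Now use compactness.
\end{proof}

We also need some facts on volumes. Let $\sigma$ denote $2p$-dimensional volume and $\kappa_p=\pi^p/p!$. An algebraic set $Y$ of pure dimension $p$ satisfies
\begin{equation}\label{vol}
\kappa_pr^{2p}\le\sigma(Y\cap B(z,r))\le(\deg Y)\,\kappa_pr^{2p},
\end{equation}
the first inequality for $z\in Y$ and the second for all $z$ (see \cite{Ch}). If $Y$ is smooth, $z\in Y$, $f$ is holomorphic on $Y\cap B(z,r)$ and $\alpha>0$, then
\begin{equation}\label{mean}
|f(z)|^\alpha\le\frac1{\kappa_pr^{2p}}\int_{Y\cap B(z,r)}|f|^\alpha d\sigma .
\end{equation}
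This is the mean value inequality for nonnegative subharmonic functions on a minimal submanifold (\cite{CM}, Chapter 1), applied to $(|f|^2+\epsilon)^{\alpha/2}$.

Let $1\le p\le m$ and let $G:\CC^m\to\CC^{m-p}$ have components in $\mathcal P_n$. A fiber $Y=G^{-1}(w)$ is {\it regular} if $dG$ is surjective at each of its points. For $I\subset\{1,\dots,m\}$ with $|I|=p$, write $x=(x_1,\dots,x_p)$ for the coordinates $(z_i)_{i\in I}$, and let $J_I$ be the Jacobian determinant of $G$ in the other variables. (If $p=m$, then $Y=\CC^m$ and $J_I=1$.) Where $J_I\ne0$, the functions $(x,G)$ are local coordinates. Let $X_1,\dots,X_p$ be the vector fields $\partial/\partial x_i$ of this coordinate system. They commute and are tangent to the fibers, and $J_IX_i$ has polynomial coefficients of degree at most $mn$.

On $Y_I=Y\cap\{J_I\ne0\}$ let $\lambda_I$ be the pullback of Lebesgue measure by $x$. By Wirtinger's theorem $\sigma=\sum_I\lambda_I$ on a regular fiber. The following is an algebraic form of the lemma on the logarithmic derivative.

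\begin{lemma}\label{logder}
Let $Y$ be a regular fiber and $g=g_1/g_2$ with $g_1,g_2\in\mathcal P_D$, $D\ge1$. For every ball $B$ of radius $r$ and every $i$,
$$\int_{Y_I\cap B\cap\{g_1g_2\ne0\}}\Bigl|\frac{X_ig}{g}\Bigr|\,d\lambda_I\le C_m\,n^{2m}D\,r^{2p-1}.$$
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_{2p}$ be the real and imaginary parts of $x$. By the Cauchy-Riemann equations it suffices to bound the integral of each $|\partial\arg g/\partial s_j|$. This function is the Jacobian of the map $((s_l)_{l\ne j},\arg g)$, whose values lie in the product of a cube of side $2r$ in $\RR^{2p-1}$ with $\RR/2\pi{\mathbb Z}$. A noncritical preimage of $((c_l),\theta)$ is a nondegenerate solution of the $2m$ real equations
$$G=w,\qquad s_l=c_l\ \ (l\ne j),\qquad\Im(e^{-i\theta}g_1\overline{g_2})=0$$
in $\RR^{2m}$. By B\'ezout's theorem there are at most $2Dn^{2(m-p)}$ of these. The area formula gives the result.
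\end{proof}

\section{\bf Lower bounds along fibers.}\label{sec:fib}
For each $n$ let $P^{(n)}_1,\dots,P^{(n)}_{m_n}$ be any orthonormal basis of $(\mathcal P_n,\|\cdot\|_n)$. In this section $n\ge2$ is fixed and $H=\sum_ja_jP_j^{(n)}$, where the $a_j$ are i.i.d. of type $(S,t,\rho)$. We also fix a mapping $G:\CC^m\to\CC^{m-p}$ as above, a radius $R\ge1$ with $K\subset B_R$, an integer $1\le\ell\le n$, and $q\in\mathcal P_{n-\ell}$ with $0<\|q\|_n\le1$.

\begin{proposition}\label{fiber}
There is $C=C(m)$ such that, with
$$\eta=t\,(Rn^C)^{-\ell},\qquad L=\binom{\ell+p}{p},$$
each of the following holds with probability at least $1-n^CS^{2m+2}\rho^L$.
\begin{enumerate}
\item[(a)] For every regular fiber $Y$ of $G$, every $c\in\CC$, and every ball $B(z,r)\subset B_R$ with $r\le1$,
$$\int_{Y\cap B(z,r)\cap\{q\ne0\}}\Bigl|\frac{\eta\,q}{H-c}\Bigr|^{1/\ell}d\sigma\le\frac{\kappa_p}2\,r^{2p-1}.$$
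\item[(b)] For every ball $B(z,r)\subset B_R$ with $r\le1$ and every $c$ with $|c-H(z)|\le\eta|q(z)|r^\ell$, there is $z'\in\overline B(z,r)$ with $G(z')=G(z)$ and $H(z')=c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants $C_1,C_2,C_3$ below depend only on $m$.

{\it Step 1: no jet is small.} Fix $I$ and put $f=(H-c)/q$. Regard $\zeta=(z,c)\in\CC^{m+1}$ as a parameter and write
$$\Bigl(\frac{X^\alpha f(z)}{\alpha!}\Bigr)_{|\alpha|\le\ell}=T(\zeta)a-y(\zeta),\qquad T(\zeta)a=\Bigl(\frac{X^\alpha(H/q)(z)}{\alpha!}\Bigr)_{|\alpha|\le\ell}.$$
For $P\in\mathcal P_n$, induction on $|\alpha|$ shows that $q^{|\alpha|+1}J_I^{2|\alpha|}X^\alpha(P/q)$ is a polynomial of degree at most $n+(2m+1)n|\alpha|$. So the degree hypothesis of Lemma \ref{ball} holds with $g=q^{\ell+1}J_I^{2\ell}$ and $D=C_1n^2$.

Let $\Omega=\{(z,c):z\in B_R,\ q(z)J_I(z)\ne0\}$. For $\zeta\in\Omega$ and $|\alpha|\le\ell$, the polynomial $q\cdot(x-x(z))^\alpha$ lies in $\mathcal P_n$ and has norm at most $(2R)^\ell$. The matrix $T(\zeta)$ maps its coefficient vector to the $\alpha$-th unit vector. Thus $T(\zeta)$ has a right inverse of norm at most $\sqrt L(2R)^\ell$. We apply Lemma \ref{ball} for each $I$, noting that $L\le m_n\le(n+1)^m$. With the stated probability,
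\begin{equation}\label{jet}
\max_{|\alpha|\le\ell}|X^\alpha f(z)|\ge\eta_0:=t\,n^{-C_2}(2R)^{-\ell}\quad\hbox{for all $I$ and all }(z,c)\in\Omega .
\end{equation}

{\it Step 2: (\ref{jet}) implies (a).} Fix $Y$, $c$ and $I$. On each connected component of $Y_I\cap\{q\ne0\}$ put
$$W=\sum_{|\beta|<\ell}\ \sum_{i=1}^p\Bigl|\frac{X_iX^\beta f}{X^\beta f}\Bigr|,$$
omitting those $\beta$ for which $X^\beta f$ vanishes identically on the component. Discard the null set where a derivative $X^\beta f$, $|\beta|\le\ell$, vanishes without vanishing identically on the component. At a remaining point of $B_R$ choose $\alpha$ as in (\ref{jet}), and a chain $0=\alpha_0,\alpha_1,\dots,\alpha_j=\alpha$ in which each step raises one index by one. No $X^{\alpha_i}f$ vanishes identically on the component, for otherwise $X^\alpha f$ would. Hence, at this point,
$$\frac{\eta_0}{|f|}\le\prod_{i<j}\Bigl|\frac{X^{\alpha_{i+1}}f}{X^{\alpha_i}f}\Bigr|\le(1+W)^\ell .$$
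Take $\ell$-th roots and integrate against $\lambda_I$, using (\ref{vol}) for the constant term and Lemma \ref{logder} for the at most $pL$ terms of $W$. Summing over $I$ gives
$$\int_{Y\cap B(z,r)\cap\{q\ne0\}}|\eta_0/f|^{1/\ell}d\sigma\le n^{C_3}r^{2p-1}.$$
Since $(\eta/\eta_0)^{1/\ell}\le2n^{C_2-C}$, we obtain (a) for $C$ large.

{\it Step 3: proof of (b).} Assume (a), and suppose first that the fiber $Y$ through $z$ is regular. If $H-c$ has no zero on $Y\cap B(z,r)$, then $\eta q/(H-c)$ is holomorphic there. By (\ref{mean}) and (a), $|H(z)-c|\ge\eta|q(z)|(2r)^\ell$. This is incompatible with $0<|H(z)-c|\le\eta|q(z)|r^\ell$, so $z'$ exists.

If some $J_I\not\equiv0$, the points lying on regular fibers are dense, by Sard's theorem. Any $(z,r,c)$ as in (b) is then a limit of such triples whose centers lie on regular fibers. A limit point of the corresponding points $z'$ has the required properties.

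For general $G$, take $\delta_i\to0$ such that each $G_i=G+\delta_i(z_1,\dots,z_{m-p})$ has surjective differential at $0$. For each $G_i$, (b) holds with the stated probability. By Fatou's lemma, it holds for infinitely many $G_i$ with at least that probability. Taking a limit point of the points $z'$ once more gives (b) for $G$.
\end{proof}

\begin{remark}
The statements (\ref{jet}) and (b) are semialgebraic conditions on the coefficients of $G$ and $H$, and the bounds do not depend on $G$. By Fubini's theorem the proposition therefore applies when $G$ is random and independent of $H$.
\end{remark}

\section{\bf Extremal function asymptotics: pointwise convergence.}\label{sec:point}
Let $1\le k\le m$ and
$$F_n=(H_n^{(1)},\dots,H_n^{(k)}),\qquad H_n^{(i)}=\sum_{j=1}^{m_n}a_j^{(n,i)}P_j^{(n)},$$
where all the $a_j^{(n,i)}$ are independent copies of $\xi$. Recall that $u_n=\frac1n\log\|F_n\|$ and $Z_n=F_n^{-1}(0)$. Let $a^{(n)}$ be the vector of all coefficients of $F_n$. By (\ref{bm}) and the definition of $V$,
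\begin{equation}\label{upper}
u_n\le V+\tfrac1n\log\bigl(M_n\|a^{(n)}\|\bigr)\quad\hbox{on }\CC^m .
\end{equation}
The lower bound comes from the following quantitative openness of $F_n$.

\begin{theorem}\label{open}
Let $\xi$ be nondegenerate. There is a constant $A$, depending only on $m$ and the law of $\xi$, such that with $\ell_n=\lceil A(\log n)^{1/(m-k+1)}\rceil$ the following holds almost surely. For every compact set $B$, every continuous $v<V$ on $B$, and all sufficiently large $n$,
\begin{equation}\label{openeq}
F_n\bigl(\overline B(z,r)\bigr)\supset\overline B\bigl(F_n(z),\,e^{nv(z)}r^{\ell_n}\bigr),\qquad z\in B,\ 0<r\le1 .
\end{equation}
In particular,
\begin{equation}\label{loj}
\|F_n(z)\|\ge e^{nv(z)}\min\{1,\dist(z,Z_n)\}^{\ell_n},\qquad z\in B .
\end{equation}
If (\ref{holder}) holds, $\ell_n$ may be replaced by a constant depending only on $m$.
\end{theorem}

\begin{proof}
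Fix an admissible pair $(U,\gamma)$ with $U=B(z_0,\delta)$, and $R\geq1$ with $K\cup B(z_0,2\delta)\subset B_R$. For each $j\le k$ apply Proposition \ref{fiber}(b) with
$$H=H_n^{(j)},\quad G=(H_n^{(i)})_{i\ne j},\quad p=m-k+1,\quad q=q_n,\quad\ell=\ell_n .$$
Use a type $(1,t,\rho)$ with $\rho<1$. As $L\ge\ell^p/p!$, we can choose $A$ so that, for any $p\le m$, the failure probability is at most $n^{-2}$ when $\ell\ge A(\log n)^{1/p}$. Under (\ref{holder}) use the type $(n-1,n^{-2/\beta},2/n)$ instead. The failure probability is then at most $n^{C+2m+2}(2/n)^{\ell}$, which is summable for a constant $\ell=\ell(m)$. In both cases $\log(1/\eta)=O(\log^2n)$, and a.s. (b) holds for all $j$ and all large $n$.

Let $z\in U$, $0<r\le1$ and $r'=r\delta/k$. Let $w\in\CC^k$ satisfy $\|w-F_n(z)\|\le\eta e^{n\gamma}(r')^{\ell}$. Starting from $z$, apply (b) for $j=1,\dots,k$ in turn. The $j$-th step moves the point by at most $r'$, changes the value of $H_n^{(j)}$ to $w_j$, and preserves the other components of $F_n$. All the balls used lie in $B(z_0,2\delta)$, where $|q_n|\ge e^{n\gamma}$. We arrive at a point of $\overline B(z,r)$ where $F_n=w$.

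Finally, $\eta e^{n\gamma}(r')^\ell=e^{n\gamma-O(\log^2n)}r^\ell$. Since there are only countably many admissible pairs, Lemma \ref{cover} yields (\ref{openeq}). If (\ref{loj}) failed at $z$, then (\ref{openeq}) would give a zero of $F_n$ at distance less than $\dist(z,Z_n)$ from $z$, which is absurd.
\end{proof}

\begin{remark}\label{slice}
We may append the coordinates $z_{k+1},\dots,z_m$ to $G$, so that $p=1$. The same proof then shows that a.s. (\ref{openeq}) and (\ref{loj}) hold, with exponent $\lceil A\log n\rceil$, for the restrictions of $F_n$ to all planes parallel to $\CC^k\times\{0\}$ simultaneously.
\end{remark}

\begin{remark}\label{dim}
The nonempty fibers of an open holomorphic map from a domain in $\CC^m$ to $\CC^k$ have pure dimension $m-k$ (Remmert's open mapping theorem). So a.s., for every $R$ and all large $n$, the irreducible components of $Z_n$ meeting $B_R$ have dimension $m-k$. By B\'ezout's inequality their degrees add up to at most $n^k$.
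\end{remark}

\begin{theorem}\label{point}
Let $\xi$ be nondegenerate and satisfy (\ref{mom}). Then almost surely:
\begin{enumerate}
\item[(a)] $\limsup_{n\to\infty}u_n(z)=V(z)$ for every $z\in\CC^m$.
\item[(b)] The set $E=\{z:u_n(z)\not\to V(z)\}$ has Hausdorff measure zero for each gauge
$$h(r)=r^{2(m-k)}\bigl(\log(1/r)\bigr)^{-s},\qquad s>k+1 .$$
In particular, its Hausdorff dimension is at most $2(m-k)$.
\item[(c)] $u_n\to V^*$ in $L^1_{loc}(\CC^m)$, and so $dd^cu_n\to dd^cV^*$.
\end{enumerate}
If (\ref{mom}) fails, then a.s. $\limsup u_n=+\infty$ almost everywhere, and (a), (b), (c) are all false.
\end{theorem}

\begin{proof}
Assume (\ref{mom}). By (\ref{upper}) and Lemma \ref{size}, a.s. $u_n\le V+o(1)$ uniformly on $\CC^m$.

(a) Fix an admissible pair $(U,\gamma)$ and a large integer $L$. Let $a$ consist of the coefficients of all the $H_n^{(1)}$ with $L<n\le2L$, and put
$$T(z)a=\bigl(H_n^{(1)}(z)/q_n(z)\bigr)_{L<n\le2L},\qquad z\in U .$$
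The coefficient vectors of the $q_n$ lie in orthogonal blocks and give a right inverse of norm at most $1$. Apply Lemma \ref{ball} with $y=0$, $g=\prod q_n$, $D=2L^2$ and a type $(1,t,\rho)$, $\rho<1$. Outside an event of probability at most $L^{C}\rho^L$, for each $z\in U$ there is $n\in(L,2L]$ with $|H_n^{(1)}(z)|\ge tL^{-C}e^{n\gamma}$. By the Borel-Cantelli lemma, a.s. $\limsup u_n\ge\gamma$ everywhere on $U$. This holds for all admissible pairs at once, so (a) follows from Lemma \ref{cover}.

(b) Let $r_n=\exp(-n/\log^2n)$. If $\dist(z,Z_n)\ge r_n$ for all large $n$, then (\ref{loj}) with $B=\{z\}$ gives $\liminf u_n(z)\ge V(z)$, because $\ell_n=O(\log n)$. So each point of $E\cap B_R$ lies in infinitely many of the sets
$$E_n=\{z\in B_R:\dist(z,Z_n)<r_n\}.$$
By Remark \ref{dim} and (\ref{vol}), a maximal $r_n$-separated subset of $Z_n\cap B_{R+1}$ has $O(n^kr_n^{-2(m-k)})$ points. The balls of radius $2r_n$ about these points cover $E_n$. The sum of $h$ over their diameters is $O(n^{k-s}\log^{2s}n)$. This is summable in $n$, which proves (b).

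(c) The $u_n$ are psh, locally uniformly bounded above, and converge almost everywhere to $V^*$ by (b). Every subsequence thus has a further subsequence converging in $L^1_{loc}$, and the limit must be $V^*$.

Now suppose (\ref{mom}) fails. Since $\|a^{(n)}\|^2=\int\|F_n\|^2e^{-2nQ}d\tau$, Lemma \ref{size} shows that a.s. $c_n=\max_Ku_n\to\infty$ along a subsequence. This rules out (c). The psh functions $u_n-c_n$ have maximum $0$ on $K$ and are at most $V-\min_KQ$. Along a further subsequence they converge almost everywhere to a finite limit. Hence $\limsup u_n=+\infty$ almost everywhere.
\end{proof}

\section{\bf Extremal function asymptotics: Sobolev convergence.}\label{sec:sob}

\begin{theorem}\label{sob}
Let $2\le k\le m$, and let $\xi$ be nondegenerate and satisfy (\ref{mom}). Then almost surely $u_n\to V^*$ in $W^{1,2}_{loc}(\CC^m)$. That is, for every ball $B$ we have $u_n\in W^{1,2}(B)$ for large $n$, and $\|u_n-V^*\|_{W^{1,2}(B)}\to0$.
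\end{theorem}

\begin{proof}
Put $g_n=\frac1n\log|H_n^{(2)}|$. For an admissible pair $(U,\gamma)$ apply Proposition \ref{fiber}(a) on the ball $U$, with
$$G=H_n^{(1)},\quad H=H_n^{(2)},\quad p=m-1,\quad q=q_n,\quad c=0,\quad\ell=\lceil A\log n\rceil .$$
On $U$ we have $n(\gamma-g_n)^+\le\log(1/\eta)+\ell\,|\eta q_n/H_n^{(2)}|^{1/\ell}$, since $\log^+x\le\ell x^{1/\ell}$. Also $\log(1/\eta)=O(\log^2n)$, and $\sigma(Y\cap U)=O(n)$ for a regular fiber $Y$ by (\ref{vol}). So a.s., for large $n$,
\begin{equation}\label{level}
\int_{Y\cap U}(\gamma-g_n)^+d\sigma=O(\log^2n)
\end{equation}
uniformly over the regular fibers $Y$ of $H_n^{(1)}$. Fix an outcome for which this holds for all admissible pairs, and for which Theorem \ref{point}(c) holds both for $F_n$ and for $H_n^{(1)}$. The rest of the proof is deterministic.

Let $\chi\ge0$ be smooth with compact support, and set
$$h_n=\frac1{2n}\log\bigl(|H_n^{(1)}|^2+\epsilon_n\bigr),\qquad w_n=\frac1{2n}\log\bigl(\|F_n\|^2+\epsilon_n\bigr).$$
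These are smooth psh functions, and $w_n\ge\max(h_n,g_n)$. As $\epsilon_n\downarrow0$ with $n$ fixed, $|\nabla w_n|$ increases to $|\nabla u_n|$ almost everywhere. So we can choose $\epsilon_n>0$ so small that $h_n$ and $w_n$ tend to $V^*$ in $L^1_{loc}$ and
\begin{equation}\label{approx}
\int\chi|\nabla w_n|^2\ge\min\Bigl\{n,\ \int\chi|\nabla u_n|^2-\frac1n\Bigr\}.
\end{equation}

We have
$$h_n=\int_\CC\frac1n\log|H_n^{(1)}-\zeta|\ \frac{\epsilon_n\,dA(\zeta)}{\pi(|\zeta|^2+\epsilon_n)^2},$$
where $dA$ is area measure. By the Poincar\'e-Lelong formula, $\Delta h_n$ is therefore an average of the measures $\frac{2\pi}n\sigma|_Y$ over regular fibers $Y$. So (\ref{level}) gives $\int_U(\gamma-g_n)^+\Delta h_n\to0$. If $v<V$ is continuous on the support of $\chi$, Lemma \ref{cover} now yields $\int\chi(v-w_n)^+\Delta h_n\to0$. Hence
$$\liminf_{n\to\infty}\int\chi w_n\Delta h_n\ge\lim_{n\to\infty}\int\chi v\,\Delta h_n=\int\chi v\,\Delta V^* .$$
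As $V$ is lower semicontinuous, we may let $v$ increase to $V$. As $V^*$ is locally bounded, $\Delta V^*$ does not charge the pluripolar set $\{V<V^*\}$. Thus
\begin{equation}\label{mixed}
\liminf_{n\to\infty}\int\chi w_n\Delta h_n\ge\int\chi V^*\Delta V^* .
\end{equation}

Next, integration by parts gives
$$\int\chi w_n\Delta w_n\ge\int\chi h_n\Delta w_n=\int\chi w_n\Delta h_n+\int w_n\bigl(2\nabla\chi\cdot\nabla h_n+h_n\Delta\chi\bigr).$$
Since $w_n\to V^*$ in $L^3_{loc}$ and $h_n\to V^*$ in $W^{1,3/2}_{loc}$, the last integral tends to $\int\bigl(\nabla\chi\cdot\nabla(V^*)^2+(V^*)^2\Delta\chi\bigr)=0$. So (\ref{mixed}) also holds with $\Delta w_n$ in place of $\Delta h_n$.

Every locally bounded subharmonic function $w$ lies in $W^{1,2}_{loc}$ and satisfies
$$\int\chi|\nabla w|^2=\frac12\int w^2\Delta\chi-\int\chi w\,\Delta w .$$
Applying this to $w_n$ and to $V^*$, and then using (\ref{approx}), we find
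$$\limsup_{n\to\infty}\int\chi|\nabla u_n|^2\le\int\chi|\nabla V^*|^2 .$$
So $\sqrt\chi\,\nabla u_n$ is eventually bounded in $L^2$. It converges to $\sqrt\chi\,\nabla V^*$ in $L^1$, hence weakly in $L^2$, and by the last inequality strongly in $L^2$. Together with $u_n\to V^*$ in $L^2_{loc}$, this proves the theorem.
\end{proof}

\begin{remark}
Theorem \ref{open}, parts (b) and (c) of Theorem \ref{point}, and Theorem \ref{sob} use no independence between different degrees, and (\ref{mom}) enters only through $\log^+\|a^{(n)}\|=o(n)$. They therefore also hold when each component draws its coefficients from a single i.i.d. sequence, $a_j^{(n,i)}=a_j^{(i)}$, as in \cite{BD} and \cite{Da}. In that model ${\mathbb E}[(\log^+|\xi|)^m]<\infty$ suffices, since it gives $\log^+|a_j^{(i)}|=o(j^{1/m})$ a.s.
\end{remark}

\section{\bf Sharpness.}\label{sec:sharp}
We begin with the exponent in Theorem \ref{open}.

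\begin{proposition}
Let $\xi$ be nondegenerate and have an atom. For any $(K,Q,\tau)$ there are orthonormal bases and $c>0$ such that, with $\ell=\lfloor c(\log n)^{1/(m-k+1)}\rfloor$, a.s. for infinitely many $n$
$$\liminf_{z\to0,\ z\notin Z_n}\frac{\|F_n(z)\|}{\dist(z,Z_n)^{\ell}}=0 .$$
\end{proposition}

\begin{proof}
Let $p=m-k+1$. The polynomials in $\mathcal P_n$ whose restriction to $\CC^p\times\{0\}$ is $O(|z|^{\ell+1})$ at $0$ form a subspace $\mathcal N_n$ of codimension $L=\binom{\ell+p}p$. For large $n$ we have $2L\le m_n$, so we can choose the basis so that $\mathcal N_n^\perp$ is spanned by $P^{(n)}_{2j-1}-P^{(n)}_{2j}$, $j\le L$. All components of $F_n$ then lie in $\mathcal N_n$ with probability $\theta^{kL}$, where $\theta>0$ is the probability that two independent copies of $\xi$ agree. For small $c$ and large $n$ this is at least $1/n$, so a.s. it happens infinitely often.

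For large such $n$, the set $Z_n$ contains $0$ and has dimension $p-1$ there, by Remark \ref{dim}. Its tangent cone at $0$ has the same dimension (see \cite{Ch}), so it omits some vector $b\in\CC^p\times\{0\}$. As $s\downarrow0$, $\dist(sb,Z_n)$ is comparable to $s$, whereas $\|F_n(sb)\|=O(s^{\ell+1})$.
\end{proof}

If $\Pr(\xi=0)>0$, the same argument applies to the monomial basis of the torus.

For the remaining statements, examples are supplied by the closed unit ball $K$ with normalized Lebesgue measure, which satisfies (\ref{bm}) for every $Q$ (\cite{BL}, section 3). If $Q$ is the restriction of a continuous psh function bounded by $\log^+|z|+O(1)$, then $V=Q$ on $K$. In particular, the next result applies to $Q=\frac12\log(1+|z|^2)$.

\begin{proposition}
Let $\xi$ be nondegenerate and satisfy (\ref{mom}). Suppose $V$ is smooth and strictly psh near the closure of a ball $B$. Then a.s. the set $E$ of Theorem \ref{point} is nonpluripolar and has Hausdorff dimension exactly $2(m-k)$.
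\end{proposition}

\begin{proof}
We show that a.s. $E\cap\Pi$ is nonpluripolar in $\Pi$ for every plane $\Pi$ that is parallel to $\CC^k\times\{0\}$ and meets $B$. This suffices. Indeed, the projection of $E$ to $\CC^{m-k}$ then has interior points, and a psh function $\not\equiv-\infty$ on $\CC^m$ is finite somewhere on one of these planes. (By Josefson's theorem, pluripolar sets are defined by global psh functions.)

Fix an outcome for which $u_n\le V+o(1)$ and Remark \ref{slice} holds. We work in $\Pi\cong\CC^k$, on $\Omega=B\cap\Pi$. For large $n$, $F_n|_\Pi$ is open on the $1$-neighborhood of $\Omega$. Its zeros there are thus isolated, and there are at most $n^k$ of them. Let $\Sigma_n$ be the union of the closed balls of radius $n^{-k-1}$ about these zeros. Its components have diameter at most $2/n$. By Remark \ref{slice} there are $\epsilon_n\to0$ such that $u_n<V+\epsilon_n$ on $\Omega$ and $u_n>V-\epsilon_n$ on $\Omega\setminus\Sigma_n$. On $\Omega$ put $\mu=(dd^cV)^k$ and
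$$\nu_n=\bigl(dd^c\max(u_n,V-1)\bigr)^k,\qquad\nu_n'=\bigl(dd^c\max(u_n,V-\epsilon_n)\bigr)^k .$$
The potentials of $\nu'_n$ converge uniformly to $V$, so $\nu_n'\to\mu$ weakly. For large $n$ the potentials of $\nu_n$ and $\nu_n'$ agree off $\Sigma_n$. By Stokes' theorem the two measures give equal mass to each component of $\Sigma_n$ contained in $\Omega$. Hence $\nu_n\to\mu$ too.

The potentials of $\nu_n$ are uniformly bounded, so $\nu_n$ and $\mu$ are dominated by a fixed multiple of the Bedford-Taylor capacity of $\Omega$. A psh function is continuous off an open set of arbitrarily small capacity \cite{BT}. It follows that
\begin{equation}\label{quasi}
\psi\,\nu_n\to\psi\,\mu\quad\hbox{weakly, for every bounded psh $\psi$ on }\Omega .
\end{equation}
Moreover $\nu_n$ is carried by $\{u_n\le V-1\}$, since $(dd^c\log\|F_n\|)^k=0$ where $F_n\ne0$.

Suppose $E\cap\Pi\subset\{\phi=-\infty\}$ with $\phi\not\equiv-\infty$ psh on $\Pi$. Adding a constant, we may assume $\phi>0$ somewhere in $\Omega$. Let $\psi=\max(\phi,0)$. If $W\subset\Omega$ is a ball with $\phi>0$ at its center, then $\int_W\psi\,d\mu>0$ by the submean inequality, as $\mu$ has positive density. By (\ref{quasi}), for all large $n$ the ball $W$ contains a point where $\phi>0$ and $u_n\le V-1$. A small closed ball about this point lies in $W\cap\{u_n<V-\frac12\}$.

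Iterating, we get $n_1<n_2<\cdots$ and nested closed balls $\overline W_j\subset\{u_{n_j}<V-\frac12\}$ shrinking to a point $z$, with $\phi>0$ at their centers. Then $z\in E\cap\Pi$, while $\phi(z)\ge0$ by upper semicontinuity. This is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{sob} is false for $k=1$, because $\nabla\log|H|$ is not square integrable near a zero of $H$. Nor can $W^{1,2}_{loc}$ be replaced by $W^{1,s}_{loc}$ with $s>2$. On the unit ball take $Q=\sum_{j\ge2}j^{-3}\max(\log|z_1|,-j)$. Then $V=Q$ there, and $|\nabla V|$ is comparable to $|z_1|^{-1}(\log|z_1|)^{-2}$ near $0$. So the limit itself is not in $W^{1,s}_{loc}$.
\end{remark}

\section{\bf Open problems.}\label{sec:op}
\begin{enumerate}
\item The power of $r$ in the gauge of Theorem \ref{point}(b) is optimal. Is the threshold $k+1$ for the power of the logarithm optimal as well?
\item What is the smallest possible order of $\ell_n$ in (\ref{loj}) for coefficients $\pm1$ and the monomial basis?
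\item We have treated compact sets in $\CC^m$. Do the same statements hold for the unbounded sets and the positive line bundles considered in \cite{BL}?
\end{enumerate}

\end{document}
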